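# A central limit theorem for the discriminant of a random polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_n$ be the discriminant of a polynomial of degree $n$ with i.i.d. real coefficients of mean zero and variance one. Assuming a finite fourth moment, we prove that $(\log|\Delta_n|-2n\log n+Dn)/\sqrt n$ converges to a nondegenerate normal law. The constant $D$ is universal, and the limiting variance is an explicit affine function of the fourth moment. This proves the asymptotic normality predicted by Bary-Soroker and Kozma for centered coefficients, including random signs. It sharpens the law of large numbers of Michelen and Yakir, which we also extend from sub-Gaussian coefficients to finite variance.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be independent copies of a real random variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Put
$$f(z)=f_n(z)=\sum_{k=0}^n\xi_kz^k,\qquad \Delta_n=\xi_n^{2n-2}\prod_{j<l}(\alpha_j-\alpha_l)^2,$$
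where the $\alpha_j$ are the roots of $f$.

### Previous results

On the basis of simulations, Bary-Soroker and Kozma [BK, §4] predicted that $\log|\Delta_n|$ is asymptotically normal with variance linear in $n$. The best result I know on its size is due to Michelen and Yakir [MY1]. They proved that if $\xi$ is sub-Gaussian and $\mathbb P(\xi=0)=0$, then $(\log|\Delta_n|-2n\log n)/n$ converges in probability to a universal negative constant. They left the fluctuations open, even for Gaussian $\xi$.

Fluctuation results are known for other statistics. Michelen and Yakir [MY3] treated the logarithmic energy of the zeros of Gaussian polynomials on the sphere. Aguirre and Nguyen [AN] proved central limit theorems for the real zeros of Weyl polynomials with sub-Gaussian coefficients. For the number of zeros of $f_n$ in the unit disc, Kawada [K] proved a central limit theorem for Gaussian coefficients and variance asymptotics for some other laws, including random signs.

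### New results

Let $\gamma$ be Euler's constant, and define
$$\kappa(t)=\log\frac{1-e^{-t}}t,\qquad \rho(t)=\kappa''(t)=\frac1{t^2}-\frac1{4\sinh^2(t/2)},\qquad b=2\rho+(\log\rho)'',$$
$$D=\gamma-\frac12-\int_0^\infty\rho\,(\kappa+\log\rho)\,dt,\qquad v(\lambda)=\frac12\int_{\mathbb R}\frac{te^{t\lambda}}{e^t-1}\,b(t)\,dt .$$
We condition on $\mathcal E_n=\{\xi_0\xi_n\ne0\}$. This has no effect if $\xi$ has no atom at $0$.

**Theorem 1.** *Suppose $\mathbb E\xi^4<\infty$. Then, conditionally on $\mathcal E_n$,*
$$\frac{\log|\Delta_n|-2n\log n+Dn}{\sqrt n}\ \Longrightarrow\ \mathcal N\big(0,\;V_0+(\mathbb E\xi^4-1)V_1\big).$$
*The constants $V_0,V_1$ are finite and do not depend on the law of $\xi$. We have $V_1=\int_0^1v^2\ge1$, and $V_0>0$ is given by the series (8.2).*

**Theorem 2.** *Assume only $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Then, conditionally on $\mathcal E_n$, $(\log|\Delta_n|-2n\log n)/n\to-D$ in probability.*

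No symmetry or smoothness of the law is assumed. Theorem 1 concerns convergence in distribution: moments need not exist, since $\Delta_n$ can vanish with positive probability.

**The value of the constant.** Numerically $D\approx2.709$, which differs from the constant printed in [MY1]. Their Kac–Rice computation takes $\mathbb E|G_n'|^2$ to be $s_n''$, whereas it is $s_n''/4$, and their conditional variance $\tilde s_n$ is too large by the same factor. The resulting density would put $2n$ roots in the unit disc instead of $n/2$. Replacing $\tilde s_n$ by $\tilde s_n/4$ in their computation gives exactly $D$.

### Method

The main step is an exact formula for $\log|\Delta_n|$ as the integral of one fixed function of the normalized vector $(f,f',f'')$. The integrand is singular only at multiple roots. It can therefore be smoothed at a scale coarse enough to hide the arithmetic of the coefficients, at a cost $o(\sqrt n)$. A second moment bound then replaces it by a polynomial, which we treat by cumulants.

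The use of reciprocal symmetry and of dyadic annuli follows [MY1, MY2]. Edgeworth expansions and the resulting dependence on the fourth moment appear for zero counts in [BCP, DNN, K]. Approximation by Wick polynomials is the standard Wiener chaos method, used in [MY3]. The exact formula is in the spirit of Bott–Chern formulas for discriminants [P]; we prove it directly.

**Notation.** Constants $C,c>0$ may depend on the law of $\xi$, and $n$ is large. We write $\|\psi\|$ for the distance from $\psi$ to $2\pi\mathbb Z$. The letter $G$ denotes an independent standard complex Gaussian vector, whose real covariance matrix is $I/2$.

## 2. An exact formula

Write $z=e^w$ with $w=u/2+i\theta$. Then $\partial=\partial_w=\partial_u-\frac i2\partial_\theta$, and area measure satisfies $dA/\pi=du\,d\theta/2\pi$. Put $Z(u)=\sum_{k=0}^ne^{ku}$ and $\varphi=\log Z$.

Let $p_j(k;u)$ be the orthonormal polynomials in $k$, with positive leading coefficients, for the weights $e^{ku}/Z(u)$ on $\{0,\dots,n\}$. The vectors $e_j(k;u)=p_j(k;u)e^{ku/2}/\sqrt Z$ are orthonormal and satisfy a recurrence
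$$k\,e_j=a_je_{j+1}+m_je_j+a_{j-1}e_{j-1},\qquad a_{-1}=0.$$
Define
$$X_j(w)=\sum_k\xi_ke_j(k;u)e^{ik\theta},\qquad X=(X_0,X_1,X_2),\qquad x_j=|X_j|^2,\qquad r=x_0+x_1 .$$
In particular
$$X_0=\frac f{\sqrt Z},\qquad X_1=\frac{zf'-m_0f}{a_0\sqrt Z},\tag{2.1}$$
so $r$ vanishes exactly at multiple roots. Finally, set
$$h(X)=\log r-\frac{x_2}r+\gamma,\qquad d\mu=a_1(u)^2\,\frac{du\,d\theta}{2\pi}.$$
For $X=G$ the variable $r$ has density $re^{-r}$. Hence $\mathbb E\log r=1-\gamma$, $\mathbb E r^{-1}=1$ and $\mathbb Eh(G)=0$.

**Proposition 3.** *If $\xi_0\xi_n\ne0$ and $\Delta_n\neq0$, then*
$$\log|\Delta_n|=C_n+\frac12\int h(X)\,d\mu,$$
*where $C_n$ is deterministic and $C_n=2n\log n-Dn+O(\log n)$.*

*Proof.* **Differential identities.** The vector $\partial_ue_j$ lies in the span of $e_0,\dots,e_{j+1}$, with coefficient $a_j/2$ on $e_{j+1}$. The matrix $\langle\partial_ue_j,e_l\rangle$ is antisymmetric. Therefore $\partial_ue_j=\frac12(a_je_{j+1}-a_{j-1}e_{j-1})$. Together with the recurrence this gives
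$$m_j'=a_j^2-a_{j-1}^2,\qquad a_j'=\tfrac12a_j(m_{j+1}-m_j),$$
$$\partial X_j=a_jX_{j+1}+\tfrac12m_jX_j,\qquad \bar\partial X_j=-a_{j-1}X_{j-1}-\tfrac12m_jX_j .$$
It follows that
$$\partial x_0=a_0X_1\bar X_0,\qquad \partial r=a_1X_2\bar X_1,\qquad \partial\bar\partial r=a_1^2(x_2-x_1).\tag{2.2}$$

Also $\varphi'=m_0$ and $\varphi''=a_0^2$, and the function $\beta=\varphi+\log\varphi''-u$ satisfies $\beta''=a_1^2-a_0^2$. Near $u=-\infty$, both $\varphi$ and $\beta$ are power series in $e^u$ without constant term. Moreover
$$\varphi(u)=\varphi(-u)+nu,\qquad\beta(u)=\beta(-u)+(n-2)u.\tag{2.3}$$
Thus $a_0,a_1$ are even and decay exponentially, $\int a_0^2\,du=n$, $\int\beta''du=n-2$, and $\mu$ has mass $2n-2$.

**Stokes' theorem.** Put $y=\log x_0$, $\ell=\log r$ and $q=x_0/r$. Away from the roots, (2.1) and (2.2) give
$$\partial\bar\partial y=-a_0^2,\qquad |\partial y|^2=a_0^2\frac{1-q}q,$$
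$$\partial\bar\partial\ell=a_1^2\Big(q\frac{x_2}r-(1-q)\Big),\qquad|\partial\ell|^2=a_1^2(1-q)\frac{x_2}r .$$
The function $U(q)=-\log q/(1-q)$ is smooth on $(0,1]$ and satisfies $(1-q)qU'=qU-1$. Let
$$\eta=y\,\partial y+U(q)(\partial y+\partial\ell).$$
Since $\bar\partial q=q(\bar\partial y-\bar\partial\ell)$,
$$\begin{aligned}\operatorname{Re}\bar\partial\eta&=|\partial y|^2+y\,\partial\bar\partial y+U\,\partial\bar\partial(y+\ell)+qU'\big(|\partial y|^2-|\partial\ell|^2\big)\\&=-a_0^2(1+y)+a_1^2\Big(\frac{x_2}r+y-\ell\Big).\end{aligned}$$

We have $y+U=\ell+qU$. So near a root $w_\alpha=\log\alpha$,
$$\eta=\frac{\ell(w_\alpha)}{w-w_\alpha}+O\Big(\log\frac1{|w-w_\alpha|}\Big).$$
As $u\to\pm\infty$ we have $\eta\to0$, because $x_0$ tends to $\xi_n^2$ or $\xi_0^2$, $X$ is bounded, and $a_0,a_1\to0$. Stokes' theorem, applied outside small discs around the roots, gives $\int\bar\partial\eta\,dA/\pi=-\sum_\alpha\ell(w_\alpha)$. That is,
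$$\sum_\alpha\ell(w_\alpha)+\iint y\,\beta''\,\frac{du\,d\theta}{2\pi}=n+\int\Big(\ell-\frac{x_2}r\Big)d\mu .\tag{2.4}$$

Put $u_\alpha=\log|\alpha|^2$. By (2.1), $\ell(w_\alpha)=\log|f'(\alpha)|^2-\beta(u_\alpha)$. By Jensen's formula the $\theta$-average of $y$ is
$$\log\xi_n^2+\sum_\alpha\max(u,u_\alpha)-\varphi(u).$$
Since $\beta''$ is even, $\int\max(u,u_\alpha)\beta''du=\int(u_\alpha-u)_+\beta''du=\beta(u_\alpha)$. As $|\Delta_n|=|\xi_n|^{n-2}\prod_\alpha|f'(\alpha)|$, the left side of (2.4) equals $\log|\Delta_n|^2-\int\varphi\beta''du$. This proves the formula with
$$\begin{aligned}C_n&=\frac n2-\gamma(n-1)+\frac12\int_{\mathbb R}\varphi\beta''du\\&=\frac n2-\gamma(n-1)+\frac{n-2}2\log(n+1)+\int_{-\infty}^0\varphi''\beta\,du .\end{aligned}$$
The second equality uses (2.3) and two integrations by parts.

**Asymptotics.** Let $M=n+1$ and $u=-t/M$, so that $\varphi=\log M+\kappa(t)-\kappa(t/M)$. Note that $\rho(t)\asymp(1+t)^{-2}$ for $t\geq0$ and $\int_0^\infty\rho=\frac12$. For $0\le t\le cM$ with $c$ small,
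$$\varphi''=M^2\rho(t)+O(1),\qquad\beta=3\log M+\kappa(t)+\log\rho(t)+O\Big(\frac{1+t}M\Big).$$
For $u\le-c$ we have $\varphi''\asymp e^u$ and $\beta=O(1)$. Hence
$$\int_{-\infty}^0\varphi''\beta\,du=\tfrac32M\log M+M\int_0^\infty\rho\,(\kappa+\log\rho)\,dt+O(\log M),$$
which gives the stated expansion of $C_n$. ∎

The next deterministic lemma controls the singularity of $h$.

**Lemma 4.** *Let $\tau\ge0$, let $\chi\ge0$ be smooth and compactly supported, and suppose $\Lambda=1+\sup_{\operatorname{supp}\chi}|\log(r+\tau)|$ is finite. Then*
$$\int\chi\,\frac{x_2}{r+\tau}\,d\mu\le C\Lambda^2\Big(\int\chi\,d\mu+\int|\partial\bar\partial\chi|\,dA\Big).$$

*Proof.* Take $\delta=1/\Lambda$, so that $e^{-1}\le(r+\tau)^\delta\le e$ on the support. By (2.2),
$$\begin{aligned}\partial\bar\partial(r+\tau)^\delta&=\delta a_1^2(r+\tau)^{\delta-1}\Big(x_2-x_1-(1-\delta)\frac{x_1x_2}{r+\tau}\Big)\\&\ge\delta a_1^2(r+\tau)^\delta\Big(\frac{\delta x_2}{r+\tau}-1\Big).\end{aligned}$$
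Multiply by $\chi$ and integrate by parts. ∎

## 3. Estimates at one scale

Sections 3–5 use only finite variance. Reversing the coefficients replaces $x_j(u,\theta)$ by $x_j(-u,-\theta)$ and preserves $\mu$. It therefore suffices to prove error estimates for $u\le0$.

For $N\in\{n,n/2,n/4,\dots\}$ larger than a large constant, let
$$R_N=\Big\{\frac1N\le\frac1n-u<\frac2N\Big\},\qquad R_N^+=\Big\{\frac1{2N}\le\frac1n-u\le\frac3N\Big\}.$$
A *standard disc* $B$ is a disc of radius $1/(20N)$ in the $w$-plane with center in $R_N$. Its concentric triple $3B$ lies in $R_N^+$. Define the holomorphic functions
$$F_j(w)=N^{-1/2}\sum_k\xi_k(k/N)^je^{kw},\qquad\text{so that}\quad F_j'=NF_{j+1}.$$

On $R_N^+$ we have $e^{ku}\le e^{1-k/(2N)}$ for $k\le n$, and $e^{ku}\ge e^{-3}$ for $k\le N$. So $Z\asymp N$, and the Gram matrix of $1,k/N,(k/N)^2$ for the weights $e^{ku}/Z$ is bounded and has bounded inverse. Thus $p_0,p_1,p_2$ are polynomials in $k/N$ with bounded coefficients and leading coefficients $\asymp1$. Consequently, on $R_N^+$ and for $j\le2$,
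$$a_0,a_1\asymp N,\qquad0\le m_j\le CN,\qquad|e_j(k;u)|\le CN^{-1/2}e^{-k/(5N)},\tag{3.1}$$
$$|X|\asymp|(F_0,F_1,F_2)|,\qquad r\asymp|F_0|^2+|F_1|^2 .\tag{3.2}$$
In particular $\mu(R_N)\le CN$ and $\mu(2B)\le C$.

Put $d_N(\psi)=(1+N\|\psi\|)^{-1}$. A product of two or three of the $e_j$ is an exponential in $k$ times a polynomial of bounded degree, so it has boundedly many intervals of monotonicity. Summation by parts and (3.1) give
$$\Big|\sum_k e^{ik\psi}\prod_{l=1}^se_{j_l}(k;u_l)\Big|\le CN^{1-s/2}d_N(\psi),\qquad s=2,3.\tag{3.3}$$
Regard $X=X(w)$ and $X'=X(w')$ as real vectors. Orthonormality and (3.3) give
$$\operatorname{Cov}X=\tfrac12I+O(d_N(2\theta)),\qquad\operatorname{Cov}(X,X')=\tfrac12I+O(\omega),\tag{3.4}$$
where
$$\omega=d_N(\theta-\theta')+d_N(\theta+\theta')+d_N(2\theta)+d_N(2\theta').$$
Fix $A$ so large that the errors in (3.4) have norm at most $1/100$ whenever each argument $\psi$ of $d_N$ involved satisfies $N\|\psi\|\ge A-1$. Put
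$$R_N'=\{w\in R_N:N\|2\theta\|\ge A\}.$$

Let $\Omega_M=\{|\xi_k|\le\sqrt{k+M}\text{ for all }k\le n\}$. Then $\mathbb P(\Omega_M^c)\le\sum_{k\ge0}\mathbb P(\xi^2>k+M)$, which tends to $0$ as $M\to\infty$.

**Lemma 5.** *Let $B$ be a standard disc, $w\in R_N^+$ and $\delta\ge N^{-1/2}$.*

*(a) For $j\le3$, $\mathbb E\big[\mathbf 1_{\Omega_N}\exp(\sup_{2B}|F_j|)\big]\le C$.*

*(b) If $N\|2\theta\|\ge A-1$, then $\mathbb P(|F_0(w)|+|F_1(w)|\le\delta)\le C\delta^4$. This remains true if the first $\lceil\sqrt{\log N}\rceil$ terms are deleted from $F_0$ and $F_1$.*

*(c) If $N\|2\theta\|\le A+1$, then $(\operatorname{Re}F_0(w),\operatorname{Re}F_1(w))$ lies in any given disc of radius $\delta$ with probability at most $C\delta^2$.*

*The same bounds hold for independent coefficients with mean $0$, variance $1$ and uniformly bounded fourth moments.*

*Proof.* (a) Replace $\xi_k$ by $\xi_k\mathbf 1\{|\xi_k|\le\sqrt{k+N}\}$, whose mean is at most $N^{-1/2}$ in absolute value. The summands of $F_j(w)$ are now bounded by $C$, and their absolute means and their variances have bounded sums. Hence $\mathbb Ee^{|F_j(w)|}\le C$ on $R_N^+$. As $e^{|F_j|}$ is subharmonic, its supremum on $2B$ is at most $C$ times its average on $3B$.

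(b), (c) Each vector has the form $W=\sum\xi_kv_k\in\mathbb R^d$ with $|v_k|\le CN^{-1/2}$ and $\operatorname{Cov}W\ge cI$. In (b) the covariance bound follows from (3.2) and (3.4), and the deletion changes the covariance by $o(1)$. In (c) it follows from $\cos^2k\theta\ge\frac12$ for $k\le N/(A+1)$.

Since $|\mathbb Ee^{is\xi_k}|\le e^{-s^2/4}$ for small $s$, we get $|\mathbb Ee^{it\cdot W}|\le e^{-c|t|^2}$ for $|t|\le c\sqrt N$. Now apply Esseen's inequality
$$\sup_x\mathbb P(|W-x|\le\delta)\le C\delta^d\int_{|t|\le c/\delta}|\mathbb Ee^{it\cdot W}|\,dt.\qquad∎$$

Put $\mathcal L=\log^3N$. Let $\mathcal G_N$ be the event that $|F_j|\le\mathcal L$ on $R_N$ for all $j\le3$. Covering $R_N$ by $O(N)$ standard discs gives
$$\mathbb P(\Omega_N\setminus\mathcal G_N)\le C/N.\tag{3.5}$$

## 4. No nearly multiple roots

Let $\mathcal W_n$ be the event that $\mathcal E_n$ holds and $n^{-5}\le r\le n^2$ everywhere. On this event $\Delta_n\ne0$.

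**Proposition 6.** $\mathbb P(\mathcal E_n\setminus\mathcal W_n)\to0$.

Sharp root separation is proved in [MY2] for sub-Gaussian coefficients. We need less precision, but under weaker moment assumptions.

*Proof.* The upper bound follows from $r\le\sum\xi_k^2$. For the lower bound, call $w\in R_N$ *bad* if $|F_0(w)|+|F_1(w)|\le N^{-2}$. We first show that
$$\mathbb P(\mathcal G_N\text{ holds and }R_N\text{ contains a bad point})\le C/\log^2N.\tag{4.1}$$

**Near the real axis.** Divide $R_N\setminus R_N'$ into $O(N^{1/2})$ rectangles with sides $\asymp N^{-5/4}$. On $\mathcal G_N$, a bad point forces $|F_0|\le C\mathcal LN^{-1/2}$ and $|F_1|\le C\mathcal LN^{-1/4}$ at the center of its rectangle. By Lemma 5(c) and a covering by $O(N^{1/4})$ discs, this has probability at most $C\mathcal L^2N^{-3/4}$. The total is at most $C\mathcal L^2N^{-1/4}$.

**Away from the real axis.** Let $m=\lceil\sqrt{\log N}\rceil$. Write $F_j=H_j+T_j$, where $H_j$ contains the terms with $k<m$. Outside an event of probability at most $m/\mathcal L$ we have $\sum_{k<m}|\xi_k|\le\mathcal L$, and then
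$$|H_j|\le C\mathcal LN^{-1/2}(m/N)^j.$$
In that case every bad point is *low*, meaning that $|T_0|\le C_0\mathcal LN^{-1/2}$ and $|T_1|\le1/N$ there, for a suitable constant $C_0$.

Divide $R_N'$ into $\asymp N^2$ congruent rectangular cells with sides $\asymp N^{-3/2}$. Call a cell *live* if it contains a low point and $|T_j|\le2\mathcal L$ on it for $j\le3$. This event depends only on $(\xi_k)_{k\ge m}$. By Lemma 5(b) at the center of the cell, it has probability at most $C\mathcal L^4N^{-2}$. In each live cell choose a low point $w_*$, as a measurable function of those coefficients.

Suppose that $\mathcal G_N$ and the bound on the $H_j$ hold, and that $w$ is bad. Then its cell is live, and the trapezoid rule gives
$$|T_0(w)-T_0(w_*)|\le N|w-w_*|\frac{|T_1(w)|+|T_1(w_*)|}2+C\mathcal L(N|w-w_*|)^3\le C\mathcal LN^{-3/2}.$$
The function $H_0$ varies by at most $N^{-3/2}$ on the cell. So $|H_0(w')+T_0(w_*)|\le1/N$ for every $w'$ in the cell.

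Put $Q(w')=\sup_{y\in\mathbb C}\mathbb P(|H_0(w')-y|\le1/N)$. By independence, the situation just described occurs in a given cell with probability at most $C\mathcal L^4N^{-2}\inf_{\text{cell}}Q$. The sum over cells is at most $C\mathcal L^4$ times the average of $Q$ over $R_N$.

To bound this average, let $(\xi_k')$ be an independent copy of $(\xi_k)$. Then
$$Q(w)^2\le\mathbb P\big(|\Pi(e^{i\theta})|\le2N^{-1/2}\big),\qquad \Pi(\zeta)=\sum_{k<m}(\xi_k-\xi'_k)e^{ku/2}\zeta^k.$$
Choose $a>0$ with $p=\mathbb P(|\xi-\xi'|<a)<1$. With probability at least $1-p^m$, the polynomial $\Pi$ has a coefficient of size at least $a/2$, and hence has Mahler measure at least $a2^{-m}$.

If $e^{i\theta}$ is at distance at least $\delta\in(0,1]$ from every root $\zeta$ of $\Pi$, then $|e^{i\theta}-\zeta|\ge\frac\delta2\max(1,|\zeta|)$ for each root. Thus $|\Pi(e^{i\theta})|\ge a(\delta/4)^m$. So $|\Pi|\le 2N^{-1/2}$ only on a set of angles of measure at most $CmN^{-1/(2m)}$. The average of $Q^2$ is therefore at most
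$$p^m+CmN^{-1/(2m)}\le Ce^{-c\sqrt{\log N}}.$$
This proves (4.1).

Sum (3.5) and (4.1) over the scales $N\ge M$, and use (3.2). Outside an event of probability at most $\mathbb P(\Omega_M^c)+C/\log M$, we get $r\ge cn^{-4}$ for $-1/(2M)\le u\le0$.

**A fixed smaller disc.** It remains to treat $|z|\le s$ for fixed $s<1$. There $Z\le C_s$ and $a_0,m_0\le C_s|z|$, so (2.1) gives $r\ge c_s(|f_n|^2+|f_n'|^2)$. Almost surely $f_n\to f_\infty=\sum_{k\ge0}\xi_kz^k$ locally uniformly in the unit disc. It suffices to show that the event
$$E=\{\xi_0\ne0,\ f_\infty\text{ has a multiple zero in }|z|\le s\}$$
is null. This is contained in [MY2, Theorem 1.3]; here is a short proof.

Let $E_k$ be the event $E$ with $\xi_k$ replaced by $\xi_k'$, and put $c_k=\xi_k'-\xi_k$. Since $\xi_k$ is independent of $E_k$ and $\xi_k'$ jointly,
$$\mathbb P(E_k,\ c_k\ne0)\ge\big(1-\max_x\mathbb P(\xi=x)\big)\mathbb P(E).$$
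Almost surely $|c_k|\le k$ for large $k$. Suppose $E_k\cap\{c_k\ne0\}$ occurs infinitely often. The corresponding multiple zeros $z_k\ne0$ of $f_\infty+c_kz^k$ satisfy
$$0<|f_\infty(z_k)|\le ks^k,\qquad z_kf_\infty'(z_k)/f_\infty(z_k)=k.$$
By the first relation, a subsequence converges exponentially fast to a zero of $f_\infty$, which is not $0$. Along it $|z_kf_\infty'(z_k)/f_\infty(z_k)|$ grows exponentially, contradicting the second relation. Hence $\mathbb P(E_k,c_k\ne0)\to0$, and $\mathbb P(E)=0$.

Letting $n\to\infty$ and then $M\to\infty$ completes the proof. ∎

## 5. Smoothing, and proof of Theorem 2

At scale $N$ put $\varepsilon=N^{-1/3}$. For a function $g$ on $\mathbb C^3$ define
$$g_\varepsilon(X)=\mathbb E_G\,g(X+\varepsilon G),\qquad S_N(g)=\int_{R_N'}g_\varepsilon(X)\,d\mu .$$

Let $\tilde r$ be the value of $r$ at $X+\varepsilon G$. Newton's theorem for the kernel $1/r$ on $\mathbb R^4$ and the heat equation give, respectively,
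$$\mathbb E_G\frac1{\tilde r}=\frac{1-e^{-r/\varepsilon^2}}r\le\frac2{r+\varepsilon^2},\qquad\mathbb E_G\log\tilde r=\log r+\int_0^{\varepsilon^2}\frac{1-e^{-r/\tau}}r\,d\tau .$$
Use these identities, together with $|\log t|\le t+1/t$ for $t=\tilde r/(r+\varepsilon^2)$. We obtain
$$|h|_\varepsilon\le C\Big(1+|\log(r+\varepsilon^2)|+\frac{x_2}{r+\varepsilon^2}\Big),\qquad|h_\varepsilon-h|\le\frac{2\varepsilon^2|X|^2}{r^2}.\tag{5.1}$$

**Proposition 7.** *Conditionally on $\mathcal E_n$, with probability tending to one,*
$$\Big|\int_{u\le0}h(X)\,d\mu-\sum_{N\ge n^{1/3}}S_N(h)\Big|\le n^{2/5}.$$

*Proof.* By Proposition 6 and (3.5), we may work on $\mathcal W_n\cap\bigcap_{N\ge n^{1/3}}\mathcal G_N$. Apply Lemma 4 with $\tau=0$ and a rescaled bump function. Together with (5.1), it shows that every disc centered in $R_N$ of radius at most $1/(20N)$ satisfies
$$\int_{\text{disc}}(|h|+|h_\varepsilon|)\,d\mu\le C\log^2n.\tag{5.2}$$
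There are four error terms.

1. *The part of $\{u\le0\}$ not covered by the $R_N$.* It lies in $\{u\le-u_0\}$, where $u_0=n^{-1/3}/2$. Since $a_1^2=(m_0+m_1)'$, (3.1) gives $\mu(u\le-u_0/2)\le Cn^{1/3}$. Apply Lemma 4 to a cutoff $\chi(u)$ that equals $1$ on $[-M,-u_0]$, is supported in $[-M-1,-u_0/2]$, and has $\int|\chi''|\le C/u_0$. Letting $M\to\infty$ bounds the contribution by $Cn^{1/3}\log^2n$.

2. *The sets $R_N\setminus R_N'$.* Each is covered by $O(1)$ standard discs. By (5.2) they contribute $O(\log^3n)$ in total.

3. *The set $\{r\le\varepsilon^2\}\cap R_N'$.* Divide $R_N'$ into $O(N\varepsilon^{-2})$ cells with sides $\asymp\varepsilon/N$. If a cell meets this set, then $|F_0|+|F_1|\le C\mathcal L\varepsilon$ at its center. By Lemma 5(b), the expected number of such cells is at most $C\mathcal L^4N\varepsilon^2$. By (5.2), each contributes $O(\log^2n)$.

4. *The set $\{r>\varepsilon^2\}\cap R_N'$.* Lemma 5(b) gives $\mathbb E[r^{-2};r>\varepsilon^2]\le C\log N$. By (5.1), replacing $h$ by $h_\varepsilon$ here has expected cost at most $C\mathcal L^2N\varepsilon^2\log N$.

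Since $N\varepsilon^2=N^{1/3}$, the expected total error on our event is at most $n^{1/3}(\log n)^C$. Markov's inequality finishes the proof. ∎

**Proof of Theorem 2.** By (5.1), $|h_\varepsilon|\le C(1+|X|^2)(1+(r+\varepsilon^2)^{-1})$. On $R_N'$, Lemma 5(b) gives $\mathbb E(r+\varepsilon^2)^{-3/2}\le C$. Let $\Omega=\Omega_{n^{1/3}}$. Lemma 5(a) and Hölder's inequality yield
$$\mathbb E\big[\mathbf 1_\Omega|h_\varepsilon(X)|^{4/3}\big]\le C.\tag{5.3}$$
So the scales $n^{1/3}\le N\le n2^{-J}$ contribute at most $Cn2^{-J}$ in $L^1$ on $\Omega$. By Propositions 3, 6 and 7, it remains to show that $S_N(h)/n\to0$ in probability when $N=n2^{-j}$ with $j$ fixed.

Clip $h_\varepsilon$ to $[-M,M]$. By (5.3), this changes $S_N(h)/n$ by $O(M^{-1/3})$ in $L^1$ on $\Omega$. For fixed $nu,nu'$ and almost every $(\theta,\theta')$, Lindeberg's theorem and (3.4) show that $(X,X')$ converges in law to two independent copies of $G$. Also $h_\varepsilon\to h$ locally uniformly on $\{r>0\}$.

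By bounded convergence, the $\mu$-average over $R_N'$ of the clipped function converges in $L^2$ to the Gaussian mean of the clipped $h$. As $M\to\infty$, that mean tends to $\mathbb Eh(G)=0$. ∎

## 6. Approximation by polynomials

From now on $\mathbb E\xi^4<\infty$.

**Lemma 8.** *For large $L$, one can couple $\xi$ with a variable $\xi^{[L]}\in[-L,L]$ of mean $0$ and variance $1$ so that, as $L\to\infty$,*
$$\mathbb P(\xi^{[L]}\ne\xi)=o(L^{-4}),\qquad\mathbb E(\xi^{[L]})^4\to\mathbb E\xi^4.$$

*Proof.* Let $s=\mathbb E[\xi^2;|\xi|>L]=o(L^{-2})$ and $\delta=2s/L^2$. Let $\mathcal A$ be the union of $\{|\xi|>L\}$ and an independent event of probability $\delta$. Put $M_j=\mathbb E[\xi^j;\mathcal A]$. Then
$$M_1=(1-\delta)\mathbb E[\xi;|\xi|>L],\qquad M_2=\delta+(1-\delta)s.$$
Thus $|M_1|\le M_2/L$ and $M_2/L^2\le\delta\le M_0$.

Keep $\xi$ outside $\mathcal A$. On $\mathcal A$, assign the values $\pm L$ with unconditional probabilities $\frac12(M_2/L^2\pm M_1/L)$, and the value $0$ otherwise. This preserves the first two moments. Finally $M_0=o(L^{-4})$ and $L^2M_2\to0$. ∎

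For the rest of this section, replace $\xi_k$ by $\xi_k^{[L_k]}$ with $L_k=\sqrt{k+n^{1/3}}$. Since $\sum_kL_k^{-4}\to0$, the polynomial is unchanged with probability tending to one. For $N\ge n^{1/3}$, the event $\Omega_N$ now always holds.

**Lemma 9.** *Let $W=\sum\xi_kv_k\in\mathbb R^d$, with $d\in\{6,12\}$, $|v_k|\le CN^{-1/2}$ and $|\xi_kv_k|\le C$. Suppose $\omega_0=\|\operatorname{Cov}W-I/2\|\le1/100$. Then the density $p$ of $W+\varepsilon G$ satisfies*
$$\big|p(x)-\pi^{-d/2}e^{-|x|^2}(1+q_2(x)+q_3(x))\big|\le C(\omega_0^2+N^{-1})e^{-|x|}.$$
*Here $q_2$ is a polynomial of degree at most two, $q_3$ is an odd polynomial of degree at most three, and both have bounded coefficients.*

*Proof.* Let $\zeta=\mathbf e+it$, where $\mathbf e$ is a real unit vector, and put $\mathcal M(\zeta)=\mathbb Ee^{\zeta\cdot(W+\varepsilon G)}$. With $s_k=\zeta\cdot v_k$, the real part of $\xi_ks_k$ is bounded. So for $|t|\le c\sqrt N$, Taylor's theorem gives
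$$\log\mathbb Ee^{\xi_ks_k}=\tfrac12s_k^2+\tfrac16(\mathbb E\xi_k^3)s_k^3+O(|s_k|^4).$$
Since $\sum|v_k|^2\le C$, summing gives
$$\log\mathcal M(\zeta)=\tfrac14\zeta\cdot\zeta+\Psi,\qquad\Psi=\Psi_2+\Psi_3+O(|\zeta|^4/N).$$
Here $\Psi_j$ is a homogeneous polynomial of degree $j$ in $\zeta$, with $|\Psi_2|\le(\omega_0+\varepsilon^2)|\zeta|^2$ and $|\Psi_3|\le C|\zeta|^3/\sqrt N$.

For small $c$ we have $|\Psi|\le|\zeta|^2/8$. Using $|e^\Psi-1-\Psi|\le|\Psi|^2e^{|\Psi|}$ and $\varepsilon^4\le1/N$, we get
$$\big|\mathcal M(\zeta)-e^{\zeta\cdot\zeta/4}(1+\Psi_2+\Psi_3)\big|\le C(\omega_0^2+N^{-1})|\zeta|^6e^{-|t|^2/8}.$$
For $|t|>c\sqrt N$, the Gaussian factor gives $|\mathcal M(\zeta)|\le Ce^{-\varepsilon^2|t|^2/4}$. Since $\varepsilon^2N=N^{1/3}$, both terms on the left have integral $O(1/N)$ over this range.

Fourier inversion in $t$ bounds $e^{\mathbf e\cdot x}$ times the difference of densities by $C(\omega_0^2+N^{-1})$. Choose $\mathbf e$ in the direction of $x$. ∎

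By (3.1) and the truncation, the size conditions of Lemma 9 hold for $X$ and for $(X,X')$. For a function $g$ on $\mathbb C^3$ and a standard disc $B$ centered in $R_N'$, put
$$\|g\|_*=\int_{\mathbb C^3}|g(x)|e^{-|x|/2}dx,\qquad Y_B(g)=\int_B|g|_\varepsilon(X)\,d\mu .$$
On $B$ the density of $X+\varepsilon G$ is at most $Ce^{-|x|}$. Hence
$$\mathbb EY_B(g)\le C\|g\|_*,\qquad\mathbb EY_B(g)^2\le C\|g^2\|_* .\tag{6.1}$$
We have $\|h\|_*<\infty$ but $\|h^2\|_*=\infty$. Part (b) of the next lemma makes up for this.

**Lemma 10.** *(a) If $g$ is real and even, $\|g\|_*<\infty$ and $\mathbb Eg(G)=0$, then*
$$\mathbb ES_N(g)^2\le CN\Big(\|g\|_*^2+\sup_B\mathbb EY_B(g)^2\Big).$$
*(b) $\mathbb EY_B(h)^3\le C$.*

*Proof.* (a) Expand the square as an integral over pairs $(w,w')$. Cover $R_N'$ by $O(N)$ standard discs with bounded overlap. The pairs with $N\|\theta-\theta'\|<A$ or $N\|\theta+\theta'\|<A$ lie in $O(N)$ products of these discs. By Cauchy–Schwarz they contribute at most $CN\sup_B\mathbb EY_B(g)^2$.

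For any other pair, apply Lemma 9 to $(X,X')$ and integrate against $g(x)g(x')$. The main term vanishes, for three reasons:

- A monomial not involving $x$, or not involving $x'$, contributes zero because $\mathbb Eg(G)=0$.
- A mixed quadratic monomial contributes zero because $g$ is even.
- The term $q_3$ contributes zero because it is odd.

Therefore
$$|\mathbb E\,g_\varepsilon(X)g_\varepsilon(X')|\le C(\omega^2+N^{-1})\|g\|_*^2 .$$
The $\theta$-marginal of $\mu$ on $R_N$ is at most $CN\,d\theta$, and $\int d_N^2\le C/N$. So these pairs contribute at most $CN\|g\|_*^2$.

(b) By (5.1) and Lemma 4, $Y_B(h)\le C\Lambda^2$, where $\Lambda=1+\sup_{2B}|\log(r+\varepsilon^2)|$. It suffices to show that $\Lambda$ has uniform exponential tails. Lemma 5(a) controls large values of $r$.

For small values, let $\varepsilon\le\delta\le1$ and take a $(\delta/N)$-net of $2B$ with $O(\delta^{-2})$ points. Outside an event of probability $O(\delta)$, we have $|F_1|,|F_2|\le\delta^{-1/4}$ on $2B$. In that case $\inf_{2B}r\le\delta^2$ forces $|F_0|+|F_1|\le C\delta^{3/4}$ at a net point. Lemma 5(b) gives
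$$\mathbb P\Big(\inf_{2B}(r+\varepsilon^2)\le\delta^2\Big)\le C\delta+C\delta^{-2}\delta^3\le C\delta .$$
For $\delta<\varepsilon$ this event is empty. ∎

**Proposition 11.** *There are real polynomials $P_\nu$ in $x_0,x_1,x_2$, not depending on the law of $\xi$, with $\mathbb EP_\nu(G)=0$ and $\|h-P_\nu\|_*\to0$, such that the following holds. Let $T_\nu=2^\nu-1$. For the original coefficients and every $\delta>0$,*
$$\lim_{\nu\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\Big|\int h(X)\,d\mu-\int_{|u|\le T_\nu/n}P_\nu(X)\,d\mu\Big|>\delta\sqrt n\ \Big|\ \mathcal E_n\Big)=0 .$$

*Proof.* Let $h^{(\nu)}=h\mathbf 1\{r>1/\nu\}$. This function lies in $L^2(e^{-|x|/2}dx)$, where polynomials are dense because the measure has an exponential moment. Averaging over rotations of the three complex coordinates gives polynomials $P_\nu$ in $x_0,x_1,x_2$ with $\|(h^{(\nu)}-P_\nu)^2\|_*\to0$. Then $\|h-P_\nu\|_*\to0$. In particular $\mathbb EP_\nu(G)\to0$, so we may subtract this constant.

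By Proposition 7 and reversal, it suffices to approximate $\sum_{N\ge n^{1/3}}S_N(h)$, and we may use the truncated coefficients. Cauchy–Schwarz, (6.1) and Lemma 10(b) give
$$\mathbb EY_B(h-h^{(\nu)})^2\le\big(\mathbb EY_B(h-h^{(\nu)})\big)^{1/2}\big(\mathbb EY_B(h)^3\big)^{1/2}\le C\|h-h^{(\nu)}\|_*^{1/2}.$$
The second bound in (6.1) controls $Y_B(h^{(\nu)}-P_\nu)$. So Lemma 10(a) yields
$$\mathbb ES_N(h)^2\le CN,\qquad\mathbb ES_N(h-P_\nu)^2\le\delta_\nu^2N,$$
where $\delta_\nu\to0$ does not depend on $n$ or $N$. By Minkowski's inequality,
$$\Big\|\sum_{N\ge n^{1/3}}S_N(h)-\sum_{N>n2^{-\nu}}S_N(P_\nu)\Big\|_{L^2}\le C(\delta_\nu+2^{-\nu/2})\sqrt n .$$

The sets $R_N$ with $N>n2^{-\nu}$ partition $\{-T_\nu/n<u\le0\}$. All moments of $X$ are bounded by Lemma 5(a). So for fixed $\nu$, removing the smoothing from $P_\nu$ costs $O(N\varepsilon^2)$ in $L^1$ at each scale, and restoring $R_N\setminus R_N'$ costs $O(1)$. Both errors are $o(\sqrt n)$. ∎

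## 7. Polynomial functionals

For $t\in\mathbb R$, let $E_j(\lambda;t)$, $j=0,1,2$, be the Gram–Schmidt orthonormalization of $\lambda^je^{t\lambda/2}$ in $L^2[0,1]$. Uniformly in $k$ and in bounded $t$,
$$\sqrt n\,e_j(k;t/n)=E_j(k/n;t)+o(1),\qquad n^{-2}a_1(t/n)^2\to b(t).\tag{7.1}$$
The first limit is convergence of Riemann sums. The second follows from $a_1^2=2\varphi''+(\log\varphi'')''$, since $\varphi(t/n)-\log n\to\log\frac{e^t-1}t$ with all derivatives. Note that $b\ge0$ and $\int_{\mathbb R}b=2\int_{\mathbb R}\rho=2$.

Write $:x_{j_1}\cdots x_{j_p}:$ for the Wick product of $X_{j_1},\bar X_{j_1},\dots,X_{j_p},\bar X_{j_p}$ with respect to the law of $G$. It is the sum over partial matchings of factors $X_j$ with factors $\bar X_l$, each matched pair being replaced by $-\delta_{jl}$. A polynomial in $x_0,x_1,x_2$ with Gaussian mean zero is a linear combination of these products with $p\ge1$.

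Let
$$\mathcal H_p=\Big\{(\lambda,\lambda')\in[0,1]^{2p}:\sum_l\lambda_l=\sum_l\lambda'_l\Big\},$$
with Lebesgue measure in the first $2p-1$ coordinates. We identify $\mathcal H_1$ with $[0,1]$. To the term $c(t):x_{j_1}\cdots x_{j_p}:$ associate the following function on $\mathcal H_p$:
$$\frac1{p!}\sum_{\pi,\pi'\in S_p}\int c(t)\prod_{l=1}^pE_{j_l}(\lambda_{\pi(l)};t)E_{j_l}(\lambda'_{\pi'(l)};t)\,b(t)\,dt .\tag{7.2}$$
For a sum of such terms, let $\mathcal K_p$ be the sum of the functions (7.2) over the terms of degree $p$.

**Proposition 12.** *Let $P(t;X)$ be a finite sum of such terms, whose coefficients $c(t)$ are real, compactly supported step functions. Conditionally on $\mathcal E_n$, the variable $n^{-1/2}\int P(nu;X)\,d\mu$ converges in law to a centered normal variable with variance*
$$(\mathbb E\xi^4-1)\|\mathcal K_1\|_2^2+2\sum_{p\ge2}\|\mathcal K_p\|_2^2 .$$

*Proof.* By Lemma 8 we may replace every original coefficient by $\xi_k^{[L]}$, for some $L=o(n^{1/4})$ with $n\,\mathbb P(\xi^{[L]}\ne\xi)\to0$. Estimates (3.1) and (3.3) hold on the relevant range of $u$ with $N=n$ and constants depending on $P$.

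By Parseval's identity, the terms with $p=1$ contribute
$$Q=n^{-1/2}\sum_kc_k(\xi_k^2-1),\qquad c_k=\mathcal K_1(k/n)+o(1).$$
The remaining part $R$ is a finite sum of integrals over a bounded range of $t$, with bounded weights, of variables
$$V=\sqrt n\int_0^{2\pi}:x_{j_1}\cdots x_{j_p}:\,\frac{d\theta}{2\pi},\qquad p\ge2 .$$
We compute the joint cumulants of $Q$, $R$, $I_0=\mathbf 1\{\xi_0\ne0\}$ and $I_n=\mathbf 1\{\xi_n\ne0\}$.

**The diagram expansion.** Represent each $V$ by a vertex with its own angle $\theta$ and $2p\ge4$ legs, one for each factor $X_j$ or $\bar X_j$. Represent each copy of $Q$, $I_0$ or $I_n$ by a vertex with one leg.

The Leonov–Shiryaev formula [LS] expresses a joint cumulant of products as a sum over the partitions of the legs that connect all vertices. Each partition contributes the product of the joint cumulants of its blocks. Singleton blocks of $V$-legs or $Q$-legs vanish. Since $\mathbb EX_j\bar X_l=\delta_{jl}$ exactly, inclusion–exclusion shows that Wick ordering removes precisely the partitions having a block $\{X_j,\bar X_l\}$ inside one vertex.

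Consider a block with $s$ $V$-legs and $q$ $Q$-legs. By independence its cumulant is a single sum over $k$, and each term is
$$O\big(n^{-(s+q)/2}L^{(s+2q-4)_+}\big).\tag{7.3}$$
If the block also contains an indicator leg, at most one term is nonzero. We distinguish three kinds of blocks.

- An *edge* consists of two $V$-legs at distinct vertices. By (3.3) its cumulant is $O(d_n(\theta\pm\theta'))$.
- A *pin* consists of two $V$-legs at one vertex, or of one $V$-leg and one $Q$-leg. By (3.3) its cumulant is $O(d_n(2\theta))$ or $O(d_n(\theta))$, respectively. In the second case we use that $c_k$ is an integral of the quantities $ne_j(k;u)^2$.
- Every other block has cumulant $O(n^{-s/6})$. Indeed, (7.3) gives $O(n^{-s/4})$ if $s+2q\ge4$ or if an indicator is present. In the remaining case $(s,q)=(3,0)$ it gives $O(n^{-1/2})$.

**Bounding a diagram.** Consider a component with $m$ vertices of the graph formed by the $V$-vertices and the edges. We have $\int d_n=O(n^{-1}\log n)$. Integrating the angles along a spanning tree, starting from the leaves, bounds the factor from this component by
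$$Cn^{m/2}(n^{-1}\log n)^{m-1}.$$
If the component has a pin, rooting the tree there gains a further factor $n^{-1}\log n$. Each of its legs in a block of the third kind gains $n^{-1/6}$.

For $m\ge3$ the factor is at most $n^{-1/2+o(1)}$. For $m=1$, there is either a pin or at least four legs in blocks of the third kind, so the factor is $O(n^{-1/6})$. For $m=2$ it is at most $n^{-1/6+o(1)}$, unless all legs are paired across the two vertices. In that last case, connectivity forces these two vertices to be the whole diagram.

Hence every joint cumulant involving $R$ tends to zero, except possibly $\operatorname{Var}R$.

**The surviving terms.** A complete pairing of two vertices that has both an edge $d_n(\theta-\theta')$ and an edge $d_n(\theta+\theta')$ contributes $O(n^{-1}\log^2n)$. There remain $p!^2$ pairings in which each $X$ meets an $\bar X$, and $p!^2$ in which each $X$ meets an $X$.

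In both cases, integration over the angles imposes $k_1+\dots+k_p=k_1'+\dots+k_p'$. By (7.1), and because $\mathcal K_p(\lambda,\lambda')=\mathcal K_p(\lambda',\lambda)$, each of the two families contributes
$$n^{1-2p}\sum_{\sum k_l=\sum k_l'}\mathcal K_p(k/n,k'/n)^2+o(1)\longrightarrow\|\mathcal K_p\|_2^2 .$$

Finally, $\operatorname{Var}Q\to(\mathbb E\xi^4-1)\|\mathcal K_1\|_2^2$. By (7.3) and $L=o(n^{1/4})$, the higher cumulants of $Q$ and its mixed cumulants with $I_0,I_n$ tend to zero. So $Q$ and $R$ converge jointly to independent centered normal variables, independent of $(I_0,I_n)$. ∎

## 8. Proof of Theorem 1

**Convergence.** Let $\mathcal K^\nu=(\mathcal K_p^\nu)_{p\ge1}$ be the kernels of $P_\nu\mathbf 1\{|t|\le T_\nu\}$. Take $\xi$ Gaussian and apply Proposition 12 to the difference of the functionals with indices $\nu$ and $\nu'$. The limit is normal with variance $2\sum_p\|\mathcal K_p^\nu-\mathcal K_p^{\nu'}\|_2^2$. By Proposition 11, this variance tends to zero as $\nu,\nu'\to\infty$. Thus $\mathcal K^\nu$ converges in $\bigoplus_pL^2(\mathcal H_p)$ to some $\mathcal K$.

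Now let $\xi$ be arbitrary with $\mathbb E\xi^4<\infty$. Apply Propositions 11 and 12, letting first $n\to\infty$ and then $\nu\to\infty$. They show that $n^{-1/2}\int h\,d\mu$ is asymptotically centered normal with variance $(\mathbb E\xi^4-1)\|\mathcal K_1\|_2^2+2\sum_{p\ge2}\|\mathcal K_p\|_2^2$. By Propositions 3 and 6, the convergence in Theorem 1 holds with the finite constants
$$V_1=\tfrac14\|\mathcal K_1\|_2^2,\qquad V_0=\tfrac12\sum_{p\ge2}\|\mathcal K_p\|_2^2 .$$

**Identifying the kernels.** By (3.1), (7.1) and reversal,
$$|E_j(\lambda;t)|\le C(1+|t|)^{1/2}e^{-c|t|\min(\lambda,1-\lambda)}.\tag{8.1}$$
Since $\|h-P_\nu\|_*\to0$, each Wick coefficient of $P_\nu$ converges to that of $h$. By dominated convergence, on the open cube $\mathcal K_p$ is given by (7.2) applied to the degree-$p$ Wick component of $h$. It is continuous there.

To compute that component, use the Laguerre polynomials $L_p^{(1)}(r)=(-1)^p:r^p:/p!$. They are orthogonal for the density $re^{-r}$, with squared norm $p+1$. Rodrigues' formula gives
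$$\mathbb E\big[r^sL_p^{(1)}(r)\big]=\Gamma(s+2)\,\frac{(-s)(1-s)\cdots(p-1-s)}{p!}.$$
Set $s=-1$, and separately differentiate at $s=0$. The coefficient of $L_p^{(1)}$ in $1/r$ is then $1/(p+1)$, and for $p\ge1$ its coefficient in $\log r$ is $-1/(p(p+1))$. Writing $x_2=1+(x_2-1)$, we find that the degree-$p$ component of $h$ is
$$-\frac1p\Big(L_p^{(1)}(r)+(x_2-1)L_{p-1}^{(1)}(r)\Big)=\frac{(-1)^{p-1}}{p\cdot p!}:\big(r^p-p\,r^{p-1}x_2\big): .$$

Put $\Gamma_{t,s}=E_0\otimes E_0+E_1\otimes E_1+sE_2\otimes E_2$, where $E_j=E_j(\cdot\,;t)$. With $\operatorname{per}$ denoting the permanent, define
$$J_p(\lambda,\lambda')=\int_{\mathbb R}\Big(1-\frac d{ds}\Big)\operatorname{per}\big[\Gamma_{t,s}(\lambda_j,\lambda'_l)\big]_{j,l=1}^p\Big|_{s=0}\,b(t)\,dt .$$
Then $\mathcal K_p=(-1)^{p-1}J_p/(p\cdot p!)$, and so
$$V_0=\frac12\sum_{p\ge2}\frac1{(p\cdot p!)^2}\int_{\mathcal H_p}J_p^2 .\tag{8.2}$$

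**Positivity of $V_0$.** By orthonormality,
$$\int_{[0,1]^2}\operatorname{per}\big[\Gamma_{t,s}(\lambda_j,\lambda_l)\big]_{j,l=1}^2\,d\lambda=(2+s)^2+2+s^2.$$
Applying $1-d/ds$ at $s=0$ gives $2$. Since $b\geq0$ and $\int b=2$, Fubini's theorem yields $\int_{[0,1]^2}J_2(\lambda,\lambda)\,d\lambda=4$. So $J_2$ is nonzero at some point of $\mathcal H_2\cap(0,1)^4$. By continuity it is nonzero on a subset of $\mathcal H_2$ of positive measure. Hence $V_0>0$.

**The constant $V_1$.** We have $\mathcal K_1=\int(E_0^2+E_1^2-E_2^2)\,b\,dt$. Applied to the monomial $z^k$, (2.2) reads $(a_1e_1e_2)'=a_1^2(e_2^2-e_1^2)$. Integrate this over $|u|\le T/n$, and let $n\to\infty$ and then $T\to\infty$. By (7.1) and (8.1),
$$\int_{\mathbb R}(E_2^2-E_1^2)\,b\,dt=0\qquad(0<\lambda<1).$$
Since $E_0^2=te^{t\lambda}/(e^t-1)$, we conclude that $\mathcal K_1=2v$ and $V_1=\int_0^1v^2$. Finally $\int_0^1v=\frac12\int b=1$, so $V_1\ge1$. ∎
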